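\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\wt}{\operatorname{wt}}

\title[Maximal Picard rank under stability]{The maximal Picard rank of a smooth toric\\ Fano variety with stable tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25 (primary); 14J45, 14J60, 52B20 (secondary)}

\begin{document}

\begin{abstract}
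We prove that a smooth toric Fano $n$-fold, $n\ge3$, with anticanonically stable tangent bundle has Picard rank at most $\lfloor5n/4\rfloor+1$. The bound is attained for every $n\ge4$. It also holds for every toric K\"ahler--Einstein Fano manifold of dimension at least three that is not a product. Stability enters only by excluding one way of twisting a del Pezzo fibre of degree six. The rest of the proof is an inequality for smooth Fano polytopes, obtained by adjunction and by a discharging argument at a special facet.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth toric Fano variety of dimension $n$ and Picard rank $\rho$. Casagrande \cite{Cas06} proved that $\rho\le2n$, with equality only for powers of the del Pezzo surface $\dP_3$ of degree six. The tangent bundle of a product is never stable, so it is natural to ask how large $\rho$ can be when $T_X$ is slope-stable with respect to $-K_X$.

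Wuebben \cite[Theorem~7.2]{Wue} constructed stable examples with $\rho=n+2$ for every $n\ge4$. His census shows that this is the maximum for $n=4,5,6$. He asked for the maximum in each dimension, and whether it is always $n+2$ \cite[\S8.3]{Wue}. This paper determines it.

\begin{theorem}[Maximal Picard rank]\label{thm:main}
If $n\ge3$ and $T_X$ is $(-K_X)$-stable, then
\[
\rho\le\lfloor 5n/4\rfloor+1 .
\]
For every $n\ge4$ there is a smooth toric Fano $n$-fold with stable tangent bundle for which equality holds.
\end{theorem}

Thus $n+2$ is the maximum for $4\le n\le7$ and in no higher dimension. The substance of the theorem is the upper bound, which follows from a statement about all \emph{indecomposable} varieties, that is, those which are not products.

A \emph{hexagon} is a set of six ray generators $\pm u,\pm v,\pm(u+v)$. If $X$ has $m$ hexagons, it is a $(\dP_3)^m$-bundle. We call a hexagon \emph{weakly twisted} if its twisting class is a single vector tensored with a movable divisor on the base (Section~\ref{sec:hex}).

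\begin{theorem}[Indecomposable varieties]\label{thm:indec}
Let $X$ be indecomposable of dimension $n\ge3$, with $h$ weakly twisted hexagons. Then
\[
4\rho\le5n+4+h .
\]
If $T_X$ is $(-K_X)$-stable, then $X$ is indecomposable and $h=0$.
\end{theorem}

\begin{corollary}[K\"ahler--Einstein varieties]\label{cor:KE}
An indecomposable K\"ahler--Einstein smooth toric Fano $n$-fold, $n\ge3$, has $\rho\le5n/4+1$. There are examples with $\rho=5n/4$ for every $n\ge8$ divisible by four.
\end{corollary}

The proof has three stages. We first remove the hexagons and record their twisting as a cost on the curves of the base. The required bound becomes an inequality for such twisted varieties (Theorem~\ref{thm:twisted}). Next, adjunction excludes a short list of configurations from a minimal counterexample. Finally, we choose a special facet with care and prove the inequality there by local payments. No computer calculation is used.

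\subsection*{Related and concurrent work}
Assarf, Joswig and Paffenholz \cite{AJP} classified the varieties with $\rho\ge2n-2$. Assarf and Nill \cite{AN} showed that if $\rho=2n-k$ and $n\ge15k^2+37k+2$, then $X$ has a factor $\dP_3$. They also considered a $(\dP_3)^r$-bundle over $\PP^r$ with $n=3r$ and $\rho=4r+1$, and conjectured that it is extremal among indecomposable varieties. It has $h=r$ and attains equality in Theorem~\ref{thm:indec}, so stability cannot be replaced by indecomposability in Theorem~\ref{thm:main}. He and Nill \cite{HN} recently extended the bound $\rho\le2n$ to Gorenstein toric Fano varieties.

Special facets and the comparison of neighbouring facets come from Casagrande \cite{Cas06}, Nill \cite{Nill} and \O bro \cite{Obro}. The bundle structure attached to a hexagon, and the idea of induction through Fano divisors, are in \cite{Cas03}. The translation of slopes into hexagon integrals is Wuebben's \cite[\S7]{Wue}. Our examples combine his root twists with the higher-dimensional bases of \cite{AN}.

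\section{Preliminaries}

\subsection{Smooth toric Fano varieties}
We call the primitive ray generators in the lattice $N$ \emph{rays}. A set of rays spanning a cone is a \emph{face}, and a maximal face is a \emph{facet}. A facet is a basis of $N$, and the linear form equal to $1$ on it is nonpositive on all other rays. In particular, if $a$, $b$ and $a+b$ are rays, a facet containing $a+b$ contains $a$ or $b$.

We identify $N_1(X)$ with the lattice of relations among the rays. The coefficient of $v$ in a relation $C$ is $D_v\cdot C$, and $\deg C=-K_X\cdot C$ is the sum of the coefficients. A relation whose negative part is supported on a face is effective \cite[Lemma~2.2]{Cas03}. A minimal non-face $Y$ is a \emph{primitive collection}. Its sum equals $\sum a_zz$, where the $z$ form a face disjoint from $Y$, the $a_z$ are positive integers, and $\sum a_z<|Y|$ \cite{Bat}.

A real divisor $L=\sum a_uD_u$ is \emph{movable} if for each ray $v$ there is a linear form $\phi$ with $\phi(u)\le a_u$ for all rays $u$ and $\phi(v)=a_v$. Equivalently, $L$ has an effective invariant representative avoiding any prescribed $D_v$.

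Let $P=\{\phi:\phi(v)\ge-1\text{ for all rays }v\}$ be the moment polytope. The \emph{share} $\sh(v)$ is the lattice volume of the facet $\phi(v)=-1$ divided by the volume of $P$, where unit cubes have volume one. By \cite[Proposition~1.2]{HNS}, $T_X$ is stable if and only if
\begin{equation}\label{eq:stab}
\sum_{v\in V}\sh(v)<\dim V
\end{equation}
for every proper nonzero subspace $V$ spanned by rays.

\subsection{Twisted varieties}
Let $\Lambda$ be the $A_2$ lattice, with the integer-valued norm whose unit ball is the root hexagon.

\begin{definition}
Let $Z$ be a smooth projective toric variety.
\begin{enumerate}
\item A \emph{twist} is a nonzero homomorphism $t\colon N_1(Z)\to\Lambda$. Its \emph{cost} on $C$ is $\|t(C)\|$. It is \emph{weak} if $t(C)=(L\cdot C)v$ for a movable $L$ and some $v\in\Lambda_\RR$. Its \emph{weight} is $5$ if it is weak and $6$ otherwise.
\item A \emph{half twist} is an integral divisor class $L$ with $-L$ not effective. Its cost on $C$ is $\max(0,L\cdot C)$, and its weight is $4$.
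\item A \emph{twisted variety} is $Z$ with a finite family of twists and half twists such that
\[
\delta(C):=\deg C-(\text{sum of all costs on }C)\ge1
\]
for every invariant curve $C$. Its \emph{excess} is $E(Z)=4\rho-5n+(\text{sum of all weights})$.
\end{enumerate}
\end{definition}

A twisted variety is Fano. The function $\delta$ is superadditive and positively homogeneous, so $\delta\ge1$ on all nonzero effective integral classes.

\begin{theorem}\label{thm:twisted}
An indecomposable twisted variety without hexagons has $E(Z)\le4$.
\end{theorem}

The proof occupies Sections~\ref{sec:red}--\ref{sec:count}.

\subsection{Pivots}
Fix a facet $F=\{e_1,\dots,e_n\}$ of a twisted variety. The other rays $y=\sum y_ie_i$ are the \emph{rows} of a $\rho\times n$ matrix. The indecomposable factors of $Z$ correspond to the components of the bipartite graph of nonzero entries.

The relations $C_y=y-\sum y_ie_i$ are effective and form a basis of $N_1(Z)$. Put $\delta(y)=\delta(C_y)$. The entries of $y$ sum to $1-\deg C_y\le1-\delta(y)$. Hence $y$ together with its negative columns is not a face. We call $y$ \emph{short}, \emph{medium} or \emph{deep} according as $\delta(y)=1$, $\delta(y)=2$ or $\delta(y)\ge3$.

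The \emph{wall} of column $i$ is the row $z$ for which $F-e_i+z$ is a facet. It has $z_i=-1$, and $C_z$ is the class of an invariant curve. To \emph{pivot} at $i$ is to pass to this facet. Then $e_i$ becomes a row $z^*$ with the same class and entries as $z$. Any other row $y$ acquires the class $C_y+y_iC_z$, the entry $-y_i$ in the new column, and the entries $y_j+y_iz_j$ elsewhere. Writing $\delta^+$ for values after the pivot, we have
\begin{equation}\label{eq:pivot}
\delta(y)\ge|y_i|\,\delta(z)+\delta^+(y)\ \text{ if }y_i<0,\qquad
\delta^+(y)\ge\delta(y)+y_i\,\delta(z)\ \text{ if }y_i>0 .
\end{equation}

So the wall has strictly smaller $\delta$, and strictly smaller degree, than any other row negative in its column. In particular, \emph{two short rows are never negative in the same column}.

Let $\beta(y)$ be the number of columns with wall $y$. If $y$ is short, these are all its negative columns and form its \emph{block}; its positive entries then sum to at most $\beta(y)$. If $y$ is not short, we call them its \emph{own columns}.

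\begin{lemma}\label{lem:easy}
Let $c_1,\dots,c_r$ be columns with distinct short walls $w_1,\dots,w_r$, where $w_b$ vanishes at $c_a$ for $a<b$. If another row $y$ is negative at every $c_a$, then $\delta(y)\ge r+1$. Equality forces $y_{c_a}=-1$ for all $a$, and $w_a$ to vanish at $c_b$ for all $a\ne b$.
\end{lemma}

\begin{proof}
Pivot at $c_1,\dots,c_r$ in order and apply \eqref{eq:pivot}. Each $w_b$ is unchanged until it is used, and $w_a$ is nonnegative at $c_b$.
\end{proof}

A \emph{producer} of a column is a row positive there. A \emph{consumer} is a row, other than the wall, negative there. A column with neither is \emph{passive}; the others are \emph{active}.

Let $s=\sum s_ie_i$ be the sum of all rays. Then $s_i$ is the sum of the entries of the producers and consumers of $i$. We call $i$ \emph{free} if $s_i=0$. If $\tau$ is the total cost on the classes $C_y$ and $|s|=\sum s_i$, summing all entries gives
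\begin{equation}\label{eq:budget}
n=\sum_y(\delta(y)-1)+\tau+|s| .
\end{equation}

\section{Hexagons and the upper bound}\label{sec:hex}

\subsection{Restriction}
A \emph{neighbour} of a face $\sigma$ is a ray $v\notin\sigma$ such that $\sigma\cup\{v\}$ is a face. The matrix of the invariant subvariety $D_\sigma$ is obtained by deleting the columns in $\sigma$ and the rows that are not neighbours. By adjunction, a curve $C\subset D_\sigma$ has anticanonical degree $\deg C-\sum_{v\in\sigma}D_v\cdot C$ there.

We restrict twists and half twists to the indecomposable factors of $D_\sigma$, discarding restrictions that are no longer twists or half twists.

\begin{lemma}\label{lem:transfer}
Suppose each non-neighbour $y\notin\sigma$ satisfies a relation $K_y\colon y-y'\in\ZZ\sigma$, where $y'$ is a neighbour or $0$. If a twist or half twist has cost zero on every $K_y$, its restrictions have total weight at least its own.
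\end{lemma}

\begin{proof}
The $K_y$ span a complement of $N_1(D_\sigma)$. Write divisors as $L=\sum a_vD_v$ with $a=0$ on $\sigma$, and put $a_0=0$. Then $L\cdot K_y=a_y-a_{y'}$.

If $L\cdot K_y\ge0$ for all $y$ and $L|_{D_\sigma}$ is effective, then $L$ is effective. This proves the claim for half twists.

If $L\cdot K_y=0$ for all $y$ and $L|_{D_\sigma}$ is movable, the same linear forms show that $L$ is movable. Thus a twist stays nonzero. If it is not weak, it either survives on two factors or is not weak on the only factor where it survives.
\end{proof}

\subsection{Removing the hexagons}
Three consecutive rays of a hexagon satisfy $a+c=b$. These six \emph{edge classes} have degree one, hence cost zero.

Some facet contains two consecutive rays of the hexagon. The walls of these two columns are short rows in the hexagon. So the property of containing two consecutive rays survives every pivot, and holds for all facets. Distinct hexagons are disjoint, since a common ray would give two short rows negative in one column. We recover the bundle structure of \cite[Theorem~2.4]{Cas03}.

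Let $Z$ have $m$ hexagons. Let $\sigma$ consist of two consecutive rays from each, and put $B=D_\sigma$. The non-neighbours of $\sigma$ are the other hexagon rays. For each hexagon $H$, identify its lattice with $\Lambda$ and define
\[
t_H(C)=-\sum_{v\in\sigma\cap H}(D_v\cdot C)\,v,\qquad C\in N_1(B).
\]
Thus $t_H(C_y)$ is the $H$-component of the row $y$. We call $H$ \emph{weakly twisted} if $t_H$ is a weak twist. Put $\epsilon_H=2$ if $t_H=0$, put $\epsilon_H=1$ if $t_H$ is weak, and put $\epsilon_H=0$ otherwise.

\begin{lemma}\label{lem:hex}
Let $Z$ be an indecomposable twisted variety, and assume Theorem~\ref{thm:twisted} in dimensions at most $\dim B$. Then $E(Z)\le4+\sum_H\epsilon_H$.
\end{lemma}

\begin{proof}
Let $C_y$ be an invariant curve of $B$, and let $\lambda_H$ be the sum of the two entries of $y$ in the columns of $H$. Its degree on $B$ is $\deg C_y+\sum\lambda_H$. Pivot within each $H$ at negative entries of $y$ until none is left. The two entries then sum to $\|t_H(C_y)\|$, and \eqref{eq:pivot} gives
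\[
\delta(y)\ge1+\sum_H(\|t_H(C_y)\|-\lambda_H).
\]
Hence the factors $B_1,\dots,B_c$ of $B$ are twisted varieties when we add the nonzero restrictions $t_{H,a}$ of the $t_H$. They have no hexagon: the $t_H$ would vanish on its edge classes, so it would lift to a further hexagon of $Z$.

Since $Z$ is indecomposable, at least $m+c-1$ of the $t_{H,a}$ are nonzero. Lemma~\ref{lem:transfer} gives
\[
E(Z)\le6m+4c-\sum_{H,a}\wt(t_{H,a})\le4+\sum_H\Bigl(2-\sum_a(\wt(t_{H,a})-4)\Bigr),
\]
where the sums over $a$ omit zero restrictions. The term of $H$ is at most $\epsilon_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indec}, assuming Theorem~\ref{thm:twisted}]
Give $X$ no twists. As $X$ is indecomposable and $n\ge3$, no $t_H$ vanishes. Lemma~\ref{lem:hex} is then the inequality.

Now let $T_X$ be stable, so that $X$ is indecomposable. The moment polytope projects onto the product of the moment hexagons $Q_H$. The fibre over $\xi=(\xi_H)$ is the polytope of the class $A=-K_B+\sum\langle\xi_H,t_H\rangle$, which is ample by the preceding proof. Let $f(\xi)$ be its volume. As in \cite[\S7]{Wue}, the divergence theorem on $Q_H$ gives
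\begin{equation}\label{eq:div}
\sum_{v\in H}\sh(v)=2+\frac{\int\langle\xi_H,\nabla_Hf\rangle}{\int f}.
\end{equation}
Suppose $t_H=L\otimes v$ with $L$ movable. Then $f$ depends on $\xi_H$ only through $\ell=\langle\xi_H,v\rangle$. It is convex in $\ell$, because $L^2\cdot A^{\dim B-2}\ge0$; if $\dim B=1$ it is affine. The integrand in \eqref{eq:div} is $\ell\,\partial f/\partial\ell$, and $Q_H$ is centrally symmetric, so the integral is nonnegative. This contradicts \eqref{eq:stab} for the plane of $H$.
\end{proof}

\section{Reductions}\label{sec:red}

In Sections~\ref{sec:red}--\ref{sec:count}, $Z$ is a counterexample to Theorem~\ref{thm:twisted} of least dimension. An indecomposable twisted variety of smaller dimension has excess at most $4$ if it has no hexagon. By Lemma~\ref{lem:hex}, it has excess at most $6$ if it has one. To \emph{add the twist $L$} means to add $L\otimes v$ with $\|v\|=1$.

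\begin{lemma}\label{lem:prime}
No twist of $Z$ has the form $t(C)=(D_x\cdot C)v$ with $x$ a ray and $\|v\|=1$. Consequently, at every facet, $4\tau$ is at least the sum of all weights.
\end{lemma}

\begin{proof}
A twist of total cost one on the classes $C_y$ has the stated form, and a half twist has total cost at least one. So the second assertion follows from the first.

Suppose $t$ has this form. Discard it and restrict to $D_x$, which has $c$ factors. For an invariant curve $C\subset D_x$ put $q=D_x\cdot C$. The new value of $\delta$ is at least $\delta(C)+|q|-q$, so the factors are twisted varieties. The class $D_x$ is nonzero on each of them, as $Z$ is indecomposable.

\emph{There is no hexagon in $D_x$.} Its edge classes would have $\delta=1$ and $q\ge0$, and they cannot all have $q=0$. Suppose $a+e_1+x=e_2$ is one of them. Each adjacent edge class occurs as a short row at a common facet with it, and so has $q=0$. Hence $e_1-e_2$ and $a-e_2$ are rays. At a facet containing $e_1,e_2,x$, the wall of $x$ is $a$. After that pivot, both rays are short and negative at $e_2$, which is impossible.

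If $q>0$, then $\delta(C)\ge q+1$ by \eqref{eq:pivot}, unless $C$ is the class of a short row negative at $x$. Such exceptions lie in at most one factor, since curves in different factors occur at a common facet. We may therefore add the twist $D_x$ on all factors but one.

A primitive pair containing $x$ has degree at least two, so the only possible non-neighbour is $-x$. If it is absent, Lemma~\ref{lem:transfer} gives
\[
E(Z)\le4c-5+\wt(t)-5(c-1).
\]
This is at most $4$ unless $c=1$ and $t$ is not weak. In that case $D_x|_{D_x}$ is not effective: otherwise $D_x$ would be movable, since restriction is an isomorphism on Picard groups. We add the half twist $-D_x$ and obtain $E(Z)\le1$.

If $-x$ is a ray, it is short at every facet containing $x$, and all other costs vanish on its class. There are then no exceptions, and we add the twist $D_x$ on every factor. This gives $E(Z)\le4c-1+\wt(t)-5c$, which is at most $4$ for $c\ge1$. If $c=0$, then $Z=\PP^1$ and $t$ is weak, with the same conclusion.
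\end{proof}

\begin{lemma}\label{lem:closed}
Let $J\ne\emptyset$ be a set of free columns at a facet $F$. Let $T$ be the set of rows with a nonzero entry in $J$. The following cannot both hold.
\begin{enumerate}
\item $T$ consists of $r$ short rows and some medium rows, with $4r-|J|\le4$.
\item The rows in $T$ are nonnegative outside $J$. Moreover, each $y\in T$ lies in a facet $G$ with $F\setminus J\subset G\subset F\cup T$, at which the rows from $J\cup T$ are nonnegative on $F\setminus J$.
\end{enumerate}
In particular, every block contains an active column.
\end{lemma}

\begin{proof}
Suppose both hold, and let $V$ be the span of $F\setminus J$. No row in $T$ is a neighbour of the face $J$. So the fan of $D_J$ is a complete subfan in $V$, which uses all rays in $V$. Its normal bundle is trivial. Hence its $c$ factors are twisted varieties without hexagons.

Let $\tau_T$ be the total cost on $T$, and let $\kappa$ be the sum of the entries of $T$ outside $J$. Indecomposability gives $c\le\kappa$. Summing the entries in $J$ gives
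\[
|J|=(|T|-r)+\tau_T+\kappa .
\]

We claim that each twist or half twist loses at most four times its cost on $T$ in weight under restriction. If that cost is positive, this is clear from Lemma~\ref{lem:prime}.

If the cost is zero, we argue as in Lemma~\ref{lem:transfer}. Write $L=\sum a_vD_v$ with $a=0$ on $J$, so that $L\cdot C_y=a_y-\sum_{i\notin J}y_ia_{e_i}$ for $y\in T$. These $y_i$ are nonnegative, so effectivity on $D_J$ again implies effectivity on $Z$. For movability, extend linear forms from $V$ by zero on $J$. This handles the rays in $V\cup J$. For $y\in T$, do the same at the facet $G$. The claim follows, and
\[
E(Z)\le4|T|-5|J|+4\tau_T+4c=4r-|J|-4(\kappa-c)\le4 .
\]
A block of passive columns satisfies (1) and (2) with $r=1$.
\end{proof}

\begin{lemma}\label{lem:narrow}
Suppose that column $i$ has exactly three nonzero entries. They belong to $w=e_j-e_i$, to a medium consumer $x$, and to a short row $o$ with $o_i=1$ and $o_j=-1$. Then neither of the following occurs.
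\begin{enumerate}
\item The block of $o$ is $\{j,u\}$ with $u$ passive, and either $x=-e_i$ or $x$ has exactly one further negative column $u'$, which is passive.
\item We have $o=e_i-e_j$ and $x=-e_i$, and some medium row $y$ is negative at $j$ and at exactly one other column $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\sigma=\{e_i,e_u\}$. The sum of the coordinates $i$ and $u$ shows that $D_{e_i}+D_{e_u}\equiv D_w+D_x$.

The non-neighbours of $\sigma$ are $w$, and also $x$ if $x=-e_i$. Indeed, a primitive collection in $\sigma\cup\{v\}$ with $v\ne w,x$ would force $v=\pm(e_i-e_u)$, against the passivity of $u$. If $u'$ exists, then $x$ is the only ray negative at $u'$, so no primitive collection lies in $\sigma\cup\{x\}$.

On $D_\sigma$ the value of $\delta$ drops by at most $q=D_x\cdot C$. For an invariant curve, \eqref{eq:pivot} gives $\delta(C)\ge q+1$ unless $q=\delta(C)=1$. In that case the rays with positive coefficient in $C$ form a primitive collection $Y$. It contains $x$, $e_{u'}$, and one of $e_i,e_u$. But $\{x,e_{u'},e_i\}$ is not a face. If $e_i\in Y$, this forces $C=C_x$, although $x$ is medium. If $e_i\notin Y$, pivoting at $e_u$ gives a facet containing this non-face. So the factors of $D_\sigma$ are twisted varieties.

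Consider a hexagon of $D_\sigma$. The class $D_x$ is trivial on $D_\sigma$ or equivalent to $D_{e_{u'}}$. Two rays of a hexagon are distinguished by its edge classes, so $D_x$ vanishes on those classes. Since $D_{e_u}\equiv D_o$, the hexagon lifts to $Z$ unless it contains $o$. Thus $D_\sigma$ has at most one hexagon.

Deleting the columns $i,u$ and the row $w$ leaves at most two components, those of $o$ and of $x$. If $x$ is deleted too, Lemma~\ref{lem:transfer} gives $E(Z)\le6+8-10$. Otherwise it gives $E(Z)\le10+4-10$.

(2) Put $\sigma=\{e_i,e_j\}$. A facet containing $e_j$ contains $e_i$ or $w$, and a pivot exchanges these two. At such a facet, $o$ or $x$ is short and negative at $e_j$. Hence no other ray $v$ has $v+e_j$ a ray. Also $-e_j$ is not a ray, as $Z$ has no hexagon. So the non-neighbours of $\sigma$ are exactly $w,o,x$.

Let $C=C_p$ be an invariant curve of $D_\sigma$. Then $p_i=0$, and $\delta$ drops by at most $q=-p_j$. Call $C$ \emph{exceptional} if $q=1$ and $\delta(C)=2$. If $q>0$, pivoting at $j$ and then considering column $i$ gives $\delta(C)\ge2q+1$ unless $C$ is exceptional. So the new value of $\delta$ is at least $1$ always, and at least $1+|q|$ for nonexceptional curves.

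After the pivot at $j$, an exceptional row is short and negative at $i$. Hence two of them never occur at one facet. All exceptional curves therefore lie in the factor containing $C_y$, and we add the twist $D_{e_j}$ on the other $c-1$ factors. A hexagon of $D_\sigma$ must have an exceptional edge class, or it would lift to $Z$. So there is at most one hexagon.

After the pivot at $j$, the row $y$ is the wall of $i$, so its degree is less than $\deg C_x=2$. Hence $\deg C_y=2$ and $y=e_l-e_u-e_j$ for some column $l$.

We claim that the half twist $D_{e_l}$ can be added on the factor of $y$. By \eqref{eq:pivot} on $D_\sigma$, the only obstruction would be a short row $p$ of $D_\sigma$ negative at $e_l$. Such a row has $q\ge0$ and $\delta(p)\le1+q$ on $Z$. Its facet contains $e_u$ or $y$, and by symmetry we assume $e_u$. Pivot at $j$ and then at $i$, where the walls are $o$ and $y$. This lowers $\delta(p)$ by at least $2q$, so $q=0$ and $p$ is short. But now $x=y+e_u-o-e_l$ is also short and negative at $e_l$. This proves the claim, and
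\[
E(Z)\le(4c+2)-5(c-1)-4+12-10\le4. \qedhere
\]
\end{proof}

\section{The choice of a facet}\label{sec:facet}

A facet is \emph{special} if $s_i\ge0$ for all $i$. Such facets exist, and a pivot at a free column preserves this property. A special facet is \emph{maximal} if it has the largest number of short rows among special facets.

At a special facet, a column is \emph{rich} if it is not free or some deep row is negative there. A block is \emph{shallow} if it has no rich column. An active column whose wall is not short is always rich.

\begin{lemma}\label{lem:max}
At a maximal facet, a column of a block that is not rich has only short producers, each with entry $1$.
\end{lemma}

\begin{proof}
Pivoting there makes every consumer short. The only short rows lost are producers. By maximality there are at least as many short producers as consumers. Each consumer has entry $-1$ and the column is free, which gives the claim.
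\end{proof}

\subsection{Tight rows}
A row $y$ with $\delta(y)=k+1\ge2$ is \emph{tight} if it is negative at $k$ columns $c_1,\dots,c_k$ with distinct short walls $w_1,\dots,w_k$, where $w_a$ vanishes at $c_b$ for $a\ne b$. We say that $y$ \emph{meets} these $k$ blocks. Every medium consumer of a block is tight. A \emph{mark} of $y$ at $w_a$ is a column $v$ outside these blocks with $(w_a)_v>y_v\ge0$.

\begin{lemma}\label{lem:tight}
Let $y$ be tight.
\begin{enumerate}
\item Its negative entries in the block of $w_a$ equal $-1$, and any of these columns can serve as $c_a$. Its other negative columns are own columns, at which all $w_a$ vanish.
\item Let $v$ be a mark at $w_a$. The other $w_b$ vanish at $v$. After the pivot at $c_a$, the value $\delta(y)$ has dropped by exactly one and $y$ is the wall of $v$.
\item Consequently, if the wall of $v$ is short, it is positive at $c_a$. No other tight consumer of $c_a$ has the mark $v$ at $w_a$. A row $y'$ with $y'_v<0=y'_{c_a}$ has $\delta(y')\ge\delta(y)$.
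\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, apply the equality case of Lemma~\ref{lem:easy} with the new column placed last. After all $k$ pivots $y$ is short, so $y_v-\sum_a(w_a)_v\ge-1$ outside the blocks. This gives the vanishing statements.

Suppose $y_v<0$ outside the blocks and the wall of $v$ is $z\ne y$. Let $z$ be negative at $p$ of the $c_a$. Lemma~\ref{lem:easy} gives $\delta(z)\ge1+p$, and gives $\delta^+(y)\ge1+k-p$ after the pivot at $v$. Then $\delta(y)\ge k+2$, a contradiction. This proves (1).

After the pivot at $c_a$, the row $y$ is short or tight, has $\delta=k$, and is negative at each mark at $w_a$. Now (1) gives (2), and (3) follows from \eqref{eq:pivot}.
\end{proof}

A block is \emph{open} if it has a column that is not free, or a consumer that is not tight. Two short rows with shallow blocks are \emph{twins} if each is positive somewhere on the block of the other. A column of a block is \emph{simple} if it is not rich and has exactly one producer and one consumer.

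\begin{lemma}\label{lem:feed}
At a special facet, let $x$ be tight. Suppose that no block it meets is open or has a deep consumer other than $x$. Let $i$ be a column of such a block, with wall $w$ and $x_i<0$, all of whose producers are short. Let $o$ be a producer of $i$ whose block is not open. Then $w$ and $o$ are twins. Moreover, every active column of the block of $o$ is simple, has producer $w$, and is a mark of $x$.
\end{lemma}

\begin{proof}
Let $j$ be an active column of the block of $o$; there is one by Lemma~\ref{lem:closed}. It is free, so it has a consumer $y$, which is tight.

No consumer of the block of $o$ meets the block of $w$. Such a row would be deep, hence equal to $x$, and $o_i>0$ would contradict Lemma~\ref{lem:tight}(1). As $y$ is not a producer of $i$ either, $y_i=0$ and $i$ is a mark of $y$.

By Lemma~\ref{lem:tight}(3), $w_j>0$ and $y$ is the only consumer of $j$. So $w$ is the only producer of $j$, we have $w_j=1$ and $x_j=0$, and $j$ is a mark of $x$. Applying Lemma~\ref{lem:tight}(3) to both rows gives $\delta(x)=\delta(y)$. If $x$ is medium, the lemma follows.

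Suppose $x$ is deep, and negative at a column $c$ with another short wall $w'$. Then $w'$ vanishes at $i$ and $j$. The deep row $y$ does not meet its block. Also $y_c\ge o_c$, since otherwise $c$ would be a mark of $y$ and $w'_j>0$. Pivot at $j$ and then at $i$, where the wall is $y$. The row $x$ becomes short, with entry $x_c-y_c+o_c<0$ at $c$, while $w'$ is unchanged. This is impossible.
\end{proof}

\subsection{Bad blocks}
Let $w$ have a shallow block with a single active column $i$. Suppose that $i$ is simple, with consumer $x$ and producer $o$. We call the block \emph{thin} in the following three cases:
\begin{itemize}
\item it has size one and $x=-e_i$;
\item it has size one, and $x$ has exactly one own column, which is passive;
\item it has size two and $x=-e_i$.
\end{itemize}
A thin block is \emph{pentagonal} if $x=-e_i$, $w=e_j-e_i$ and $o=e_i-e_j$. A block is \emph{bad} if it belongs to a twin, or is thin and not pentagonal.

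\begin{lemma}\label{lem:simple}
At a maximal facet, pivot at a simple column with wall $w$, producer $o$ and consumer $x$. The new facet is maximal, with short rows $w^*,x$ in place of $w,o$. Rich columns stay rich. Every bad block at the new facet, other than those of $w^*$ and $x$, was bad before.
\end{lemma}

\begin{proof}
Only $w,o,x$ change, which gives the first two assertions. Let $l$ be a column of another block that is shallow at the new facet. There $o$ is not positive at $l$, by Lemma~\ref{lem:max}. It is not negative at $l$ either, since it is deep or meets only the block of $w^*$. Thus $o_l+w_l=0$, so $o_l=w_l=0$. If $x_l>0$, then $l$ was rich by Lemma~\ref{lem:max}, which is impossible.

So $w,o,x$ vanish on this block, and it has the same consumers and producers at both facets. An own column of one of these consumers that is passive afterwards was passive before.
\end{proof}

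\begin{proposition}\label{prop:nobad}
Some maximal facet has no bad block.
\end{proposition}

\begin{proof}
Call a maximal facet \emph{optimal} if it has the fewest bad blocks. We work at optimal facets and use Lemma~\ref{lem:simple} throughout.

\emph{Step 1: the consumer of a bad thin block has a mark, and no mark is rich.} Use the notation $w,i,x,o$, and pivot at $i$. The block of $x$ now consists of its marks and its former own columns. If there is no mark, this contradicts Lemma~\ref{lem:closed}.

Suppose a mark is rich. Then the block of $x$ is not shallow, so by optimality the block of $w^*$ is bad. Its only producer is $x$, so it is thin. It has size one, since $x$ is positive on both columns in the case of size two. Thus $w=e_j-e_i$, and the old block of $o$ lies in $\{j,u\}$ with $u$ passive.

The block $\{u\}$ contradicts Lemma~\ref{lem:closed}. The block $\{j,u\}$ contradicts Lemma~\ref{lem:narrow}(1). If the block is $\{j\}$, then $x$ has a passive own column, as $w$ is not pentagonal. Lemma~\ref{lem:narrow}(1) then applies after the pivot, with $o$ and $x$ interchanged.

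\emph{Step 2: a bad thin block belongs to a twin.} Let $j$ be a mark of $x$. It is active and not rich, so its wall is short. By Lemma~\ref{lem:tight}(3) this wall is $o$. If the block of $o$ is shallow, we are done. Suppose it has a rich column $u$.

Every consumer of $j$ is medium and has the mark $i$. So there is only one, say $y$, and $j$ is simple. Every positive column of $w$ is a mark of $x$, so $w_u=0$ by Step~1. Lemma~\ref{lem:tight}(3) then gives $y_u\ge0$.

Pivot at $j$. The block of $o^*$ is not shallow, so the block of $y$ is bad and the new facet is optimal. Its column $i$ has producer $o^*$, so by Lemma~\ref{lem:feed} it does not belong to a twin. Now $y$ is positive at $u$ and in the new column. Its block is therefore thin of size two, and $u$ is a rich mark of its consumer. This contradicts Step~1.

\emph{Step 3: there are no twins.} Let $w,o$ be twins. By Lemma~\ref{lem:feed}, each active column of either block is simple and is produced by the other twin.

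Pivot at such a column of $w$, with consumer $x$. Two bad blocks are lost, so the blocks of $w^*$ and $x$ are both bad. Each of these rows is positive on the block of the other. So they are twins, and the new facet is optimal. In particular, the own columns of $x$ were not rich, and hence were passive.

Let $J$ consist of the two blocks and the own columns of their consumers. The set $T$ of Lemma~\ref{lem:closed} consists of $w$, $o$ and those consumers. Its rows are nonnegative outside $J$.

Suppose $|J|\le3$. After interchanging the twins if necessary, $w=e_j-e_i$ has consumer $-e_i$. If the block of $o$ has size two, Lemma~\ref{lem:narrow}(1) applies. Otherwise the consumer of $j$ is $-e_j$ or has one own column. This gives a hexagon or contradicts Lemma~\ref{lem:narrow}(2). Thus $|J|\ge4$.

Now choose the optimal facet and the twins so that $|T|$ is largest. After a pivot as above, every row of $T$, with $w^*$ in place of $w$, is a twin or a consumer of a twin. So $T$ is otherwise unchanged. The new set $J$ contains no column outside the old one except the new column: the old wall of such a column would have joined $T$. The rows of $T$ therefore remain nonnegative on $F\setminus J$, and we may repeat the operation.

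A twin enters the facet after one such pivot, and a consumer after two. Hence Lemma~\ref{lem:closed} applies with $r=2$, a contradiction.
\end{proof}

Call a tight row $x=-e_i-e_{i'}$ \emph{centred} if $\{i\}$ and $\{i'\}$ are blocks whose columns are free and have no other consumer.

More generally, let $x=-e_i-e_{i'}$ be tight and meet two blocks of size one. It has degree three, so both walls have degree one. Thus the wall of $i$ is $e_j-e_i$ for some mark $j$ of $x$, and likewise for $i'$.

\begin{lemma}\label{lem:centred}
Among maximal facets without bad blocks, choose one with the fewest centred rows. Let $x=-e_i-e_{i'}$ be centred, and let $w=e_j-e_i$ be the wall of $i$. The unique producer $p$ of $i$ is short, or else
\[
p=e_i-e_j-e_k,
\]
where $\{k\}$ is a shallow block with only consumer $p$, and $j$ is an own column of $p$.
\end{lemma}

\begin{proof}
Suppose $p$ is not short, and pivot at $i$. The new facet is maximal, $x$ is medium, and $p$ is deep. We check that it has no bad block.

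The block of $w^*$ is not shallow. The block $\{i'\}$ is not thin, since $x$ has the active own column $j$. If it belonged to a twin, the mark of $x$ at that block would have a medium consumer vanishing at $i'$. That row is unchanged by the pivot, so it contradicts Lemma~\ref{lem:tight}(3) at the old facet. On any other shallow block, $x$, $p$ and $w^*$ vanish, by Lemma~\ref{lem:max}. Such a block would have been bad before.

The row $x$ is no longer centred, and only $p$ can have become centred. By minimality it has, so $p=-w-e_k$ as asserted.
\end{proof}

\section{The count}\label{sec:count}

\subsection{What a row can pay}
The first lemma extends Lemma~\ref{lem:easy} to short rows that are positive on one another's columns.

\begin{lemma}\label{lem:add}
At any facet, let $c_1,\dots,c_r$ be columns with distinct short walls $w_a$. Draw an arc $a\to b$ if $w_a$ is positive at $c_b$. Let $\nu_a\ge1$ be integers such that $a$ has out-degree at most $4-\nu_a$. If another row $y$ is negative at every $c_a$, then
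\[
\sum\nu_a\le4(\delta(y)-1).
\]
If $y$ is neither short nor tight, then $\sum\nu_a\le4(\delta(y)-2)$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $b$ has at least $\nu_b$ in-neighbours, delete it and add one to the numbers of $\nu_b$ of them. This preserves the hypothesis and the sum. So assume that every $b$ has in-degree less than $\nu_b$.

If the graph is acyclic, both claims follow from Lemma~\ref{lem:easy}. Otherwise, pivot successively at vertices with no incoming arc and delete them. Each pivot lowers $4\delta(y)$ by at least $\nu_a$ and leaves the other $w_b$ unchanged.

When no such vertex is left, take a strong component with no incoming arc. Take a shortest cycle $1\to2\to\dots\to L\to1$ in it. Its vertices have $\nu=2$ and in-degree one, or $\nu=3$, out-degree one and in-degree at most two. Delete the cycle and all its in-neighbours. The deleted numbers sum to at most $6L$. For $L=2$ they sum to at most $8$, because two vertices with $\nu=3$ would form the whole component. In all cases the sum is at most $2L(L+1)-4$.

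Pivot at $c_1,\dots,c_L$ in order. The cycle has no chord, so the first $L-1$ walls are $w_1,\dots,w_{L-1}$. At the $a$-th pivot the entry of $y$ is at most $-a$. Let $z$ be the last wall; it differs from $y$ because $L\ge2$. Then $\delta(y)$ drops by at least $L(L-1)/2+L\delta(z)$.

The surviving $w_b$ are unchanged. Apply the first inequality, by induction, to $z$ and the surviving columns where $z$ is negative. Apply it to the new row $y$ and the remaining columns, where $y$ is still negative. Adding the estimates gives $4(\delta(y)-1)\ge\sum\nu_a+4$.
\end{proof}

Fix from now on a facet as in Lemma~\ref{lem:centred}. A \emph{link} is a shallow block $\{i\}$ with a single consumer $x$ that has exactly one own column $u$, where $u$ is active. Its \emph{column} is $u$, and its \emph{rows} are $x$ and the wall $w$ of $i$. Each of these has at most one positive entry.

We will charge a deep row $y$ that is not tight for \emph{items} of four kinds. They occupy distinct columns at which $y$ is negative.
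\begin{enumerate}
\item[(a)] A column of an open block, at most one per block. Its row is the wall. Its charge is at most $4-d$, where $d$ is the number of item columns at which the wall is positive.
\item[(b)] A link, with charge $1$.
\item[(c)] A link, with charge $2$. Its column is free, has $y$ as only consumer, and has a producer that is not a row of any item.
\item[(d)] The column $j$ of a pentagonal block $w=e_j-e_i$, with charge $6$. Here $j$ is free and has $y$ as only consumer. This item has no rows.
\end{enumerate}

\begin{lemma}\label{lem:items}
The total charge is at most $4(\delta(y)-2)$.
\end{lemma}

\begin{proof}
We pivot at item columns. After each pivot we discard the items with a row positive at that column. A discarded item has charge at most $3$. The \emph{gain} of a step is the drop in $4\delta(y)$ minus the charges it removes. No wall used below is negative at another item column, so $y$ stays negative at those columns.

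If the rows of a link are unchanged, then $x$ is still the wall of $u$. To see this, pivot at $i$, then at $u$, and then at the column $w$. The walls $w,x,w^*$ are short at those moments, and the net effect is to replace $e_u$ by $x$.

Treat the items (d) first, and let $y_j=-q$. At most $q-1$ other items are discarded, since $w$ is a producer of $j$. After the pivot at $j$, the only rows negative at $i$ are $y$ and $-e_i$. If $-e_i$ is the wall, pivot there too. The gain is then at least $12q-6-3(q-1)\ge6$.

If instead $y$ is the wall, then $q=1$ and $y$ now has degree one. No further item can remain, and the gain is at least $-2$. This cannot happen for the first item, since initially $\deg C_y\ge3$. So the items (d), if there are any, gain at least $4$ in total.

Next treat the items (c). If $y_u=-q$ initially, the gain is at least $8q-2-3(q-1)\ge6$.

Now consider the surviving items (b). If the row of a surviving item (a) is positive at the column of such a link, drop the link and add $1$ to the charge of that item. This preserves the condition in (a).

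Suppose $p\ge1$ links remain. Draw an arc from one link to another if a row of the first is positive at the column of the second. Out-degrees are at most two. Order the links at random and keep those preceding all their out-neighbours. For some order at least $p/3$ are kept. Pivot at them in order and discard the other links. No item (a) is affected, and the gain is at least $8\lceil p/3\rceil-p\ge4$.

Only items (a) remain, and we omit those with nonpositive charge. If we have pivoted, apply the first inequality of Lemma~\ref{lem:add}. If not, apply the second.
\end{proof}

\subsection{The payments}
\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
By Lemma~\ref{lem:prime}, \eqref{eq:budget} and $\sum\beta(y)=n$,
\[
E(Z)\le4\rho-5n+4\tau=\sum_{w\text{ short}}(4-\beta(w))-\sum_{y\text{ not short}}\bigl(4(\delta(y)-2)+\beta(y)\bigr)-4|s| .
\]
We show that the right side is nonpositive. A block of size $\beta$ \emph{needs} $4-\beta$. Each unit of each $s_i$ can pay $4$. Each own column can pay $1$. Each deep row $y$ can pay $4(\delta(y)-2)$.

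A block that is not open may also \emph{draw} on one of its columns. It then receives $1$ from each producer, whose need rises by $1$. We draw only on columns satisfying the hypotheses of Lemma~\ref{lem:feed}. As there are no twins, those producers are short and have open blocks.

\emph{Shallow blocks.} Draw on all active columns, and use the own columns of the consumers. Each negative entry of a consumer in the block yields $1$, by Lemma~\ref{lem:max}.

A block of size one has at most one consumer without own columns. So a shortfall requires a single consumer entry, with the block size and the number of own columns summing to at most two. There are no bad blocks. The only shortfalls are therefore $1$ for a link and $2$ for a pentagonal block. We postpone them.

\emph{Blocks that are neither open nor shallow.} These have deep consumers, all tight. We charge those consumers as follows.
\begin{itemize}
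\item A block of size three charges $1$ to one of them.
\item A block of size two charges $2$ if there is only one, and otherwise $1$ to each of two.
\item A block $\{i\}$ charges $3$ if there is only one, and otherwise $2$ and $1$ to two of them. The charge $2$ goes to a row not of the form $-e_i-e_{i'}$ with $\{i'\}$ a block. There is at most one row of that form, by Lemma~\ref{lem:tight}(3).
\end{itemize}
A tight row $x$ meeting $k\ge2$ blocks can pay $4(k-1)+\beta(x)$. It falls short only in these cases:
\[
\begin{array}{c|cccc}
\text{charges}&(3,3,3)&(3,2)&(3,3)&(3,3)\\ \hline
\beta(x)&0&0&1&0\\
\text{shortfall}&1&1&1&2
\end{array}
\]
In the second case the charge $2$ comes from a block of size two. In every case, $x$ is the only deep consumer of the blocks it meets, and none of them is open. Use the own columns of their medium consumers, and suppose a shortfall remains.

In the last case, a consumer $-e_i$ would share a mark with $x$. So if no own column was available, $x$ is centred. For each of its two columns, either draw on the short producer or use Lemma~\ref{lem:centred}. In the latter case we add $1$ to the shortfall of the link $\{k\}$. Each link receives at most one such addition, and its column then has the producer $w$, whose block is neither open nor shallow.

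Otherwise the remaining shortfall is $1$. Choose a negative column $c_a$ of $x$ in each block it meets. We claim that no medium consumer $x'$ of $c_a$ is positive at another $c_b$.
\begin{itemize}
\item For a block of size one, either $x'=-e_{c_a}$, or we are in the last case and $x'$ has one own column. Then $x'$ has at most one positive entry. This entry lies at the mark of $x$, since the two rows cannot share that mark.
\item For the block of size two, $x'$ has no own column. A positive entry at $c_b$ would force $x'$ to be negative on both columns of the block. After the pivot at $c_a$ it would be short with two positive entries, so it would have two marks. But $x$ has at most one positive entry, so one of these would also be a mark of $x$.
\end{itemize}
This proves the claim.

Let $\mu$ be the number of medium consumers of the $c_a$. Pivoting at all the $c_a$ makes them and $x$ short. If every $c_a$ had a producer that is not short, at most $\mu$ short rows would be lost, against maximality. So some $c_a$ has only short producers, and we draw on it.

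\emph{Open blocks.} Suppose $p$ positive columns of the short row have been drawn on. Its need is now $4-\beta+p\le4$. If some column of the block is not free, one unit of $s$ pays.

Otherwise we charge a consumer that is not tight, by an item (a). Item columns are never drawn on, so $d\le\beta-p$ and the charge is admissible.

\emph{Links.} The shortfall is $1$ or $2$. If the column $u$ is not free, one unit of $s_u$ pays. Otherwise $u$ has consumers. They are deep, and by Lemma~\ref{lem:tight}(1) they are not tight. We charge one or two of them by items (b). If the shortfall is $2$ and there is only one consumer, we use an item (c).

\emph{Pentagonal blocks.} The open block $\{j\}$ of $o=e_i-e_j$ needs $4$, and a further $2$ is unpaid. A medium consumer of $j$ has at least two own columns, by Lemma~\ref{lem:narrow}(2) and the absence of hexagons. If there is such a consumer, they pay the $2$.

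Suppose there is none. A deep consumer of $j$ is not tight: it would have the mark $i$, and the medium row $-e_i$ would contradict Lemma~\ref{lem:tight}(3). If $s_j$ plus the number of consumers is at least two, two of these sources pay $4$ and $2$, consumers by items (a). If $s_j=0$ and there is a single consumer, it pays all $6$ by an item (d).

Finally, if $s_j=1$ and there is no consumer, then the columns $i,j$ and their three rows form a whole component. In that case \eqref{eq:budget} gives $\tau=0$ and $E(Z)=2$, so $Z$ is not a counterexample.

By Lemma~\ref{lem:items}, every row that is not tight can pay its charges. Hence $E(Z)\le0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:indec} and of the upper bound in Theorem~\ref{thm:main}.

\section{Chains of \texorpdfstring{$\dP_3$}{dP3}-fibrations}\label{sec:chain}

For $4\le n\le7$, the bound equals $n+2$ and is attained by \cite[Theorem~7.2]{Wue}. We now treat $n\ge8$.

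Take $m\ge2$ hexagons $H_h$ in independent planes, and a ray $\alpha_h\in H_h$ in each. A \emph{base factor} $b$ of dimension $r_b$ and vector $T_b$ consists of new basis vectors $f_1,\dots,f_{r_b}$ and the ray $T_b-\sum f_i$. We use the following factors:
\begin{itemize}
\item a factor $\PP^2$ with vector $\alpha_h-\alpha_{h+1}$, for $1\le h<m$;
\item $p$ factors $\PP^1$ with vector $-\alpha_1$, and $q$ with vector $\alpha_1$;
\item $p'$ factors $\PP^1$ with vector $\alpha_m$, and $q'$ with vector $-\alpha_m$.
\end{itemize}
Here $(p,q),(p',q')\in\{(1,0),(2,0),(2,1)\}$, chosen so that $r=p+q+p'+q'-2$ takes any prescribed value in $\{0,1,2,3\}$.

Over $\xi\in\prod Q_h$, the moment polytope has as fibre a product of simplices of sizes $A_b=r_b+1+\langle\xi,T_b\rangle\ge1$. It is therefore smooth and reflexive. The resulting Fano variety $X$ has
\[
n=4m+r,\qquad\rho=5m+r+1=\lfloor5n/4\rfloor+1 .
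\]

\begin{proposition}
The tangent bundle of $X$ is $(-K_X)$-stable.
\end{proposition}

\begin{proof}
Let $\EE$ denote expectation for the density proportional to $\prod A_b^{r_b}$. This density depends only on the $\ell_h=\langle\xi_h,\alpha_h\rangle\in[-1,1]$. Area on $Q_h$ pushes forward to $(2-|\ell_h|)\,d\ell_h$. Put
\[
\psi_{b,h}=-r_b\,\EE\bigl[\langle\xi_h,T_b\rangle/A_b\bigr].
\]
Each ray of $b$ has share $r_b\EE[1/A_b]$, so the whole factor has share $r_b+\sum_h\psi_{b,h}$. By \eqref{eq:div}, the hexagon $H_h$ has share $2-\sum_b\psi_{b,h}$.

Each of the two lines of $H_h$ other than $\pm\alpha_h$ has share $\lambda_h=\EE[1/(2-|\ell_h|)]$. Indeed, $\ell_h$ runs over $[0,1]$ and $[-1,0]$ on its two edges. Thus $\frac12<\lambda_h<1$.

\emph{A bound on means.} Removing the factor of one $\PP^2$ splits the density into independent left and right parts. In either part, the adjacent variable $\ell$ has a mixture of densities $\omega(\ell)(c\pm\ell)^e$. Here $c\ge2$ and $e\in\{1,2\}$, and $\omega$ is even and nonincreasing on $[0,1]$. The normalized second moment of $\omega$ is at most $1/3$. It follows that the mean of $\ell$ has absolute value at most $1/3$.

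\emph{Base rays have share less than one.} This is clear for $\PP^1$. For $\PP^2$, let $\EE_0$ refer to the density with $A_b^2$ removed. The share is $2\EE_0[A_b]/\EE_0[A_b^2]\le2/\EE_0[A_b]\le6/7$.

\emph{We have $\psi_{b,h}>0$ whenever $T_b$ involves $\alpha_h$.} Write $\ell=\ell_h$, $a=3-\ell_{h+1}$ and $a'=3+\ell_{h-1}$. In the right and left parts, $a$ and $a'$ are independent, lie in $[2,4]$, and have means in $[8/3,10/3]$.

For $1<h<m$ and the factor to the right of $h$, we need the odd part of $(a+\ell)(a'-\ell)^2$. It is $\ell(a'^2-2aa'+\ell^2)$. The bracket has mean at most $(4-\frac{16}3)\cdot\frac83+1<0$, which gives $\psi_{b,h}>0$. The factor to the left is symmetric.

For $h=1$ we omit even positive factors. The $\PP^2$ gives the integrand $-\ell(a+\ell)(2-\ell)^{p-q}$. A $\PP^1$ with vector $\alpha_1$ gives $-\ell(a+\ell)^2(2-\ell)^2$. Both integrals are positive, as one sees by pairing $\ell$ with $-\ell$ and using $a\ge2$.

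A $\PP^1$ with vector $-\alpha_1$ gives $\ell(a+\ell)^2(2-\ell)^{p-q-1}$. For $p-q=1$ its integral is positive. For $p-q=2$ its even part is $\ell^2(a(4-a)-\ell^2)$, and $a(4-a)\ge2(4-a)$ has mean at least $4/3$. The case $h=m$ is symmetric.

\emph{The slope inequalities.} Let $V$ be spanned by rays, and consider its total share minus its dimension. Deleting the rays of a base factor not wholly in $V$ strictly increases this number. So assume $V$ is spanned by hexagon rays and whole base factors. Put $S=\{h:\alpha_h\in V\}$. The number is the sum of the following contributions.
\begin{itemize}
\item For $h\in S$, a whole hexagon contributes $-\sum_b\psi_{b,h}$. The line $\pm\alpha_h$ alone contributes $1-2\lambda_h-\sum_b\psi_{b,h}$, which is smaller.
\item For $h\notin S$, there is at most one line, and it contributes $\lambda_h-1<0$.
\item A whole factor with all its hexagons in $S$ contributes $\sum_h\psi_{b,h}$.
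\item Any other whole factor is a $\PP^2$ with both hexagons outside $S$. The vectors of these factors are independent modulo the hexagon rays in $V$. So each adds three dimensions and contributes a negative amount.
\end{itemize}
The sum is nonpositive. It vanishes only if $V$ contains the whole hexagon and all adjacent factors for each $h\in S$, and nothing else. Since the chain is connected, $V$ is then zero or the whole space. This is \eqref{eq:stab}.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Structural observations and open questions}

\subsection{The K\"ahler--Einstein case}
\begin{proof}[Proof of Corollary~\ref{cor:KE}]
A K\"ahler--Einstein manifold has polystable tangent bundle \cite{Kob}. For an indecomposable smooth toric Fano variety this implies stability \cite[Corollary~5.3]{Wue}. So Theorem~\ref{thm:main} applies.

For the examples, close the chain of Section~\ref{sec:chain} into a cycle. Use $m\ge2$ factors $\PP^2$ with vectors $\alpha_h-\alpha_{h+1}$, where $h\in\ZZ/m$, and no $\PP^1$. The variety is indecomposable, with $n=4m$ and $\rho=5m$. The density is invariant under $\xi_h\mapsto\xi_{h+1}$ and under $\xi_h\mapsto-\xi_{-h}$, so the mean of $\xi$ vanishes. The barycenter of the fibre over $\xi$ is linear in $\xi$. Hence $P$ has barycenter zero, and the variety is K\"ahler--Einstein \cite{WZ}.
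\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item Classify the varieties attaining the bound in Theorem~\ref{thm:main}.
\item For $n\ge8$ divisible by four, the maximum in Corollary~\ref{cor:KE} is $5n/4$ or $5n/4+1$. Which is it?
\item Without hexagons, the bound $\rho\le5n/4+1$ is attained by the four-dimensional del Pezzo variety of Voskresenskij and Klyachko \cite{VK}. Can the coefficient $5/4$ be lowered for indecomposable varieties without hexagons when $n$ is large?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AJP} B.~Assarf, M.~Joswig and A.~Paffenholz, \emph{Smooth Fano polytopes with many vertices}, Discrete Comput. Geom. \textbf{52} (2014), 153--194.

\bibitem{AN} B.~Assarf and B.~Nill, \emph{A bound for the splitting of smooth Fano polytopes with many vertices}, J. Algebraic Combin. \textbf{43} (2016), 153--172.

\bibitem{Bat} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

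\bibitem{Cas03} C.~Casagrande, \emph{Toric Fano varieties and birational morphisms}, Int. Math. Res. Not. (2003), 1473--1505.

\bibitem{Cas06} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier \textbf{56} (2006), 121--130.

\bibitem{HN} Z.~He and B.~Nill, \emph{Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$}, arXiv:2611.21074.

\bibitem{HNS} M.~Hering, B.~Nill and H.~S\"u\ss, \emph{Stability of tangent bundles on smooth toric Picard-rank-2 varieties and surfaces}, in: Facets of Algebraic Geometry, Vol.~II, Cambridge Univ. Press, 2022.

\bibitem{Kob} S.~Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton Univ. Press, 1987.

\bibitem{Nill} B.~Nill, \emph{Gorenstein toric Fano varieties}, Manuscripta Math. \textbf{116} (2005), 183--210.

\bibitem{Obro} M.~\O bro, \emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math. \textbf{125} (2008), 69--79.

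\bibitem{VK} V.~E. Voskresenskij and A.~A. Klyachko, \emph{Toroidal Fano varieties and root systems}, Math. USSR Izv. \textbf{24} (1985), 221--244.

\bibitem{WZ} X.-J. Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. \textbf{188} (2004), 87--103.

\bibitem{Wue} B.~J. Wuebben, \emph{Slope stability of tangent bundles of smooth toric Fano varieties}, arXiv:2608.20411.

\end{thebibliography}

\end{document}
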